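\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oG}{\overline{\Gamma_k^+}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Nonuniqueness for the $\sigma_k$-flat boundary problem]{Nonuniqueness for the $\sigma_k$-flat boundary Yamabe problem in all dimensions at least $2k$}
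\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conformal metrics on a compact manifold $X$ with boundary which have vanishing $\sigma_k$-curvature and constant boundary $H_k$-curvature. A bifurcation theorem of Case, Moreira and Wang has produced nonuniqueness for $2\leq k\leq4$ in special dimensions. We remove its subsolution hypothesis, and extend it to boundary operators of either sign and, for odd jumps of the index, to nonvariational conformal classes. We then prove that uniqueness fails for every $k$ and every dimension $\dim X\geq2k$, except for surfaces, and that in each such dimension the number of nonhomothetic solutions in a conformal class is unbounded. In particular, and in contrast with closed manifolds, uniqueness fails in dimension $2k$ for every $k\geq2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Whether a conformal curvature equation determines its solution up to homothety often depends on the dimension. Schoen~\cite{Schoen} found many conformal metrics of constant scalar curvature on the product of a long circle and a sphere, and Viaclovsky~\cite{Viaclovsky} extended this to the $\sigma_k$-curvature in dimensions greater than $2k$. In dimension $2k$, Gursky and Streets~\cite{GS1,GS2} proved uniqueness on closed manifolds other than the sphere, assuming local conformal flatness if $k\geq3$. Bifurcation theory, applied to the Yamabe problem by de Lima, Piccione and Zedda~\cite{LPZ}, and towers of coverings~\cite{ACPW,BP} are further sources of multiple solutions.

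On manifolds with boundary, Escobar~\cite{Escobar} asked for scalar flat conformal metrics with constant mean curvature. Here nonuniqueness is known through the Delaunay solutions of de la Torre, del Pino, Gonz\'alez and Wei~\cite{DDGW}, recently classified by Bogo~\cite{Bogo}, and through the bifurcation results of Diaz described in~\cite{CMW}. We consider the fully nonlinear version of Escobar's problem. Let $X^{n+1}$ be a compact connected manifold with boundary $M^n$, and seek, in a given conformal class, metrics $g\in\oG$ such that
\begin{equation}
\label{eqn:problem}
\begin{cases}
\sigma_k^g=0, & \text{in $X$},\\
H_k^g=\text{const}, & \text{on $M$}.
\end{cases}
\end{equation}
Here $H_k$ is the boundary curvature of S.~Chen~\cite{Chen}. Its general definition~\eqref{eqn:Hk} makes sense exactly when $n+1\geq2k$. For $k=n=1$, solutions are unique up to homothety~\cite{OPS}. We therefore assume throughout that
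\[ n+1\geq2k \quad\text{and}\quad n\geq2. \]
A conformal class is \emph{variational} if $k\leq2$ or it is locally conformally flat. Two metrics are \emph{homothetic} if one is isometric to a constant multiple of the other.

On the hemisphere, Chen and Wei~\cite{ChenWei} recently showed that smooth solutions with $H_k>0$ are flat, completing work of Case and Wang~\cite{CW}; see also~\cite{Wu} for $k=2$. In the other direction, Case, Moreira and Wang~\cite{CMW} proved a bifurcation theorem for~\eqref{eqn:problem}. They applied it for $k\in\{2,3\}$ in certain sequences of dimensions greater than $2k$, and stated the expectation that examples exist for all $k$. Their locally conformally flat examples start from products of space forms with $\sigma_k=0$, which is a Diophantine condition on the dimensions. For $k=4$, Shan~\cite{Shan} obtained examples in dimension $1521$ and observed that this construction works in only finitely many dimensions. We know of no earlier examples with $k\geq5$ or with $n+1=2k$.

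The linearization of~\eqref{eqn:problem} is governed by the Newton tensor $T_{k-1}$ on $X$ and a tensor $S_{k-1}$ on $M$. We call a smooth metric $g\in\oG$ \emph{regular} if $\sigma_k=0$ and $T_{k-1}>0$. A regular solution of~\eqref{eqn:problem} is
\begin{itemize}
\item \emph{definite} if $k=1$, or $S_{k-1}>0$ on $M$, or $S_{k-1}<0$ on $M$;
\item \emph{positive} if $H_k>0$ and either $k=1$ or $S_{k-1}>0$.
\end{itemize}
Our first result is the following bifurcation theorem. The index and nondegeneracy refer to the Jacobi operator on $G$-invariant functions modulo constants; see Definition~\ref{defn:index}.

\begin{thm}
\label{thm:bifurcation}
Let $\{g_s\}_{s\in[a,b]}$ be a smooth family of definite regular solutions of~\eqref{eqn:problem}, and let $G$ be a (possibly trivial) group of common isometries. Suppose that $g_a$ and $g_b$ are nondegenerate, and that either
\begin{enumerate}
\item every $[g_s]$ is variational and $\Ind(g_a)\neq\Ind(g_b)$; or
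\item $\Ind(g_a)-\Ind(g_b)$ is odd.
\end{enumerate}
Then there is a \emph{bifurcation instant} $s_\ast\in(a,b)$: there are $s_\ell\to s_\ast$ and $G$-invariant functions $w_\ell\to0$ in $C^\infty(X)$, nonconstant on $M$, such that each $e^{2w_\ell}g_{s_\ell}$ is a regular solution of~\eqref{eqn:problem}.
\end{thm}

The main theorem of~\cite{CMW}, in the form of their Theorem~5.5, is Case~(1) with $G$ trivial, with $S_{k-1}>0$ if $k\geq2$, and with the further assumption that strict subsolutions exist. That assumption is automatic (Proposition~\ref{prop:dirichlet}). It is also asked in~\cite{CMW} whether their hypotheses can hold with $H_k\leq0$. They cannot, since~\eqref{eqn:form} then forces the index to vanish. Bifurcation with $H_k=0$ does occur when $S_{k-1}<0$, as we show below.

Our main result determines the dimensions in which uniqueness fails. Its solutions satisfy all of the structural and sign conditions imposed in~\cite{CMW}.

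\begin{thm}
\label{thm:main}
For all $k\geq1$ and $n\geq2$ with $n+1\geq2k$, there is a variational conformal class on a compact $(n+1)$-manifold which contains two nonhomothetic positive regular solutions of~\eqref{eqn:problem}.
\end{thm}

Thus the theorems of Gursky and Streets have no counterpart for~\eqref{eqn:problem}. For $n+1=2k\geq6$, our example is a locally conformally flat class on $B^{n-1}\times S^2$. The remaining cases follow from the next result, which shows that no dimension admits a bound on the number of solutions.

\begin{thm}
\label{thm:many}
In each case below there are a conformal class on $B^n\times S^1$ and a constant $c>0$ such that, for every $j\geq1$, the $j$-fold cyclic cover carries at least $cj$ pairwise nonhomothetic regular solutions of~\eqref{eqn:problem} in the lifted class.
\begin{enumerate}
\item $n+1>2k$. The class is that of the product of the round hemisphere and a circle. The solutions are positive.
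\item $n+1=2k$. The class is that of the product of a circle and a spherical cap slightly larger than a hemisphere. The solutions have $H_k=0$ and $S_{k-1}<0$.
\item $n+1=2k$. The class is a small perturbation of that of the product of a circle and a spherical cap slightly smaller than a hemisphere. The solutions are positive.
\end{enumerate}
\end{thm}

The classes in~(1) and~(2) are locally conformally flat. Finally, we obtain infinitely many bifurcation instants for all $k$ with no arithmetic condition on the dimensions. This confirms the expectation of~\cite{CMW} and extends the examples of~\cite{CMW,Shan}.

\begin{thm}
\label{thm:products}
Let $p\geq2k-1$ and let $(\Sigma^q,g_\Sigma)$, $q\geq1$, be a closed connected Einstein manifold. If $k\geq3$, assume that $\Sigma$ is hyperbolic, a round sphere, or the Riemannian product of a circle and a flat torus. Then $B^{p+1}\times\Sigma$ carries a smooth family $\{g_\eps\}_{0<\eps\leq\eps_0}$ of positive regular solutions with a sequence of bifurcation instants tending to $0$. The boundary of $g_\eps$ is homothetic to $(S^p\times\Sigma,d\theta^2\oplus s^2g_\Sigma)$, where $s\to\infty$ as $\eps\to0$, and the bifurcating solutions are not homothetic to any $g_\eps$. The metrics are locally conformally flat if $\Sigma$ is hyperbolic, a circle, or a round sphere with $q\geq k$.
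\end{thm}

The reduction to a nonlocal boundary problem and the use of thin tubes are taken from~\cite{CMW}. The abstract mechanisms in Theorem~\ref{thm:bifurcation} are those of Smoller and Wasserman~\cite{SW} and Krasnosel'skii~\cite{Kras}, and counting periodic solutions on long circles goes back to~\cite{Schoen}. We avoid the Diophantine condition by solving for a conformal factor inside the tube. For the critical example on $B^{n-1}\times S^2$ we use an anisotropic interior metric, which splits an eigenvalue that vanishes in the thin limit. We do not know whether a \emph{locally conformally flat} class can contain nonhomothetic \emph{positive} solutions when $k=2$ and $n+1=4$.

This article is organized as follows. Section~\ref{sec:extension} treats the Dirichlet problem, Section~\ref{sec:bg} the $H_k$-curvature, and Section~\ref{sec:fredholm} the Jacobi operator. Theorem~\ref{thm:bifurcation} is proved in Section~\ref{sec:bifurcation}, and the other theorems in Section~\ref{sec:example}.

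\section{The Dirichlet problem}
\label{sec:extension}

For a symmetric matrix $B$, let $\sigma_k(B)$ be the $k$-th elementary symmetric function of its eigenvalues and let $T_{k-1}(B)=\partial\sigma_k/\partial B$. The cone $\Gamma_k^+=\{\sigma_1,\dotsc,\sigma_k>0\}$ has closure $\{\sigma_1,\dotsc,\sigma_k\geq0\}$. It is preserved by adding nonnegative matrices, and $T_{k-1}>0$ on it~\cite{CNS}. For a metric $g$, these notions are applied to the Schouten tensor $P=\frac{1}{n-1}\bigl(\Ric-\frac{R}{2n}g\bigr)$.

\begin{lem}
\label{lem:cone}
Let $B\in\oG$ have size $n+1$ and satisfy $\sigma_k(B)=0$.
\begin{enumerate}
\item If $B$ has a negative eigenvalue, then $T_{k-1}(B)>0$.
\item If $T_{k-1}(B)>0$, then $\sigma_j(B)>0$ for $j<k$. Hence every nearby matrix with $\sigma_k=0$ lies in $\oG$ and has $T_{k-1}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $k\geq2$. Let $\lambda$ be the list of eigenvalues and let $\lambda|i$ omit the $i$-th entry. The eigenvalues of $T_{k-1}$ are $\sigma_{k-1}(\lambda|i)\geq0$. If one vanishes, then $\sigma_k(\lambda|i)=\sigma_k(\lambda)-\lambda_i\sigma_{k-1}(\lambda|i)=0$. The real-rooted polynomial $\prod_{j\neq i}(1+x\lambda_j)$ then has two consecutive zero coefficients, so by Rolle's theorem its degree is at most $k-2$. Hence $\prod_j(1+x\lambda_j)$ has degree at most $k-1$. Its coefficients are nonnegative, so no $\lambda_j$ is negative. This proves~(1). Part~(2) follows from $\tr T_{k-1}=(n+2-k)\sigma_{k-1}$ and Maclaurin's inequalities.
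\end{proof}

Recall that $\sigma_k^{e^{2w}g}=e^{-2kw}\sigma_k(\mP(w))$, where
\begin{equation}
\label{eqn:schouten}
\mP(w):=g^{-1}\Bigl(P-\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g\Bigr).
\end{equation}
Fix $\alpha\in(0,1)$. If $g$ is regular, let $v_\phi$ denote the unique solution of
\begin{equation}
\label{eqn:extension}
\langle T_{k-1},\nabla^2v\rangle=0 \ \text{ in $X$},\qquad v=\phi \ \text{ on $M$}.
\end{equation}

\begin{prop}
\label{prop:dirichlet}
Let $g$ be regular. For each small $\phi\in C^{2,\alpha}(M)$ there is a unique small $E(\phi)\in C^{2,\alpha}(X)$ extending $\phi$ such that $e^{2E(\phi)}g$ has $\sigma_k=0$. This metric lies in $\oG$ and has $T_{k-1}>0$. The map $E$ is smooth, depends smoothly on $g$, commutes with isometries and with adding constants, and satisfies $DE(0)\phi=v_\phi$. Moreover, $g$ is a smooth limit of conformal metrics in $\Gamma_k^+$ which agree with $g$ along $M$.
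\end{prop}

\begin{proof}
The linearization of $w\mapsto(\sigma_k(\mP(w)),w|_M)$ at $0$ is $v\mapsto(-\langle T_{k-1},\nabla^2v\rangle,v|_M)$. By Schauder theory and the maximum principle, this is an isomorphism from $C^{2,\alpha}(X)$ onto $C^{0,\alpha}(X)\times C^{2,\alpha}(M)$. The Implicit Function Theorem and Lemma~\ref{lem:cone} give the claims about $E$. If $v$ is the preimage of $(1,0)$, then $e^{2\tau v}g\in\Gamma_k^+$ for small $\tau>0$.
\end{proof}

\section{The $H_k$-curvature and its linearization}
\label{sec:bg}

Let $h$ be the induced metric on $M$, $\onabla$ its connection, $\eta$ the outward unit normal, $A=\nabla\eta$ the shape operator, and $P'=h^{-1}P|_{TM}$. Define $e_{j,l}$ by
\[ \det(I+xP'+yA)=\sum_{j,l}e_{j,l}\,x^jy^l. \]
In the notation of~\cite{CMW}, $e_{j,l}=\binom{j+l}{j}\sigma_{j+l,j}(P',A)$. The definitions given there therefore read
\begin{equation}
\label{eqn:Hk}
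H_k=\sum_{i=0}^{k-1}\gamma_i\,e_{k-1-i,2i+1},\qquad \gamma_i:=\frac{2^i\,i!\,(n-k-i)!}{(n+1-k)!},\qquad S_{k-1}=\frac{\partial H_k}{\partial P'}.
\end{equation}
If $P'$ and $A$ are diagonal, then so is $S_{k-1}$. Its $l$-th entry is $\sum_{i=0}^{k-2}\gamma_ie_{k-2-i,2i+1}$, computed with the $l$-th direction omitted.

The following formula holds in every conformal class.

\begin{lem}
\label{lem:variation}
For every smooth function $v$,
\[ \left.\frac{\partial}{\partial\tau}\right|_{\tau=0}H_k^{e^{2\tau v}g}=T_{k-1}(\eta,\eta)\,\eta v-\langle S_{k-1},\onabla^2v\rangle-(2k-1)H_kv. \]
\end{lem}

\begin{proof}
Apart from scaling, which gives the last term, $P'$ varies by $-\onabla^2v-(\eta v)A$ and $A$ varies by $(\eta v)I$. Let $F=\det(I+xP'+yA)$. The derivative of $F$ along $(P'-\tau A,A+\tau I)$ is $y(nF-xF_x-yF_y)-xF_y$. Hence the coefficient of $\eta v$ is
\[ \sum_{i=0}^{k-1}\gamma_i\bigl((n+1-k-i)\,e_{k-1-i,2i}-(2i+2)\,e_{k-2-i,2i+2}\bigr), \]
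where $e_{-1,l}=0$. Since $(n+1-k-i)\gamma_i=2i\gamma_{i-1}$ for $i\geq1$, and $(n+1-k)\gamma_0=1$, the sum telescopes to $e_{k-1,0}=\sigma_{k-1}(P')=T_{k-1}(\eta,\eta)$.
\end{proof}

For a regular metric, set $\mH(\phi):=H_k^{e^{2E(\phi)}g}$. Its linearization at $0$ is the \emph{Jacobi operator}
\begin{equation}
\label{eqn:jacobi}
\mJ\phi:=T_{k-1}(\eta,\eta)\,\eta v_\phi-\langle S_{k-1},\onabla^2\phi\rangle-(2k-1)H_k\phi.
\end{equation}

In a variational class, $T_{k-1}$ is divergence free, and the expression in Lemma~\ref{lem:variation} equals $T_{k-1}(\eta,\nabla v)-\operatorname{div}_h(S_{k-1}\onabla v)-(2k-1)H_kv$; see \cite[Lemma~2.2]{CW} or \cite[Lemmas~2.1 and~3.1]{CMW}. Integration by parts gives
\begin{equation}
\label{eqn:form}
\oint_M\psi\,\mJ\phi=\int_XT_{k-1}(\nabla v_\phi,\nabla v_\psi)+\oint_M\Bigl(S_{k-1}(\onabla\phi,\onabla\psi)-(2k-1)H_k\phi\psi\Bigr).
\end{equation}
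It also shows that $\int_X\sigma_k+\oint_MH_k$ is constant on a variational class when $n+1=2k$.

Fix a smooth positive measure $\mu$ on $M$. Let $h_\phi=e^{2\phi}h$, let $\mV(\phi)$ be its volume, and let a bar denote the mean with respect to $h_\phi$. Define
\begin{equation}
\label{eqn:Psi}
\Psi(\phi):=\mV(\phi)^{-\frac{n+1-2k}{n}}\bigl(\mH(\phi)-\overline{\mH(\phi)}\bigr)\frac{\dvol_{h_\phi}}{d\mu}.
\end{equation}
Then $\Psi(\phi+c)=\Psi(\phi)$ and $\oint\Psi(\phi)\,d\mu=0$. The zeros of $\Psi$ give solutions of~\eqref{eqn:problem}. If $g$ is itself a solution, then
\begin{equation}
\label{eqn:DPsi}
D\Psi(0)\chi=\mV(0)^{-\frac{n+1-2k}{n}}\bigl(\mJ\chi-\overline{\mJ\chi}\bigr)\frac{\dvol_h}{d\mu}.
\end{equation}

\begin{lem}
\label{lem:symmetric}
If $[g]$ is variational and $\phi$ is small and smooth, then $D\Psi(\phi)$ is symmetric with respect to $L^2(\mu)$.
\end{lem}

\begin{proof}
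The pairing $\oint\psi\,D\Psi(\phi)\chi\,d\mu$ is unchanged if constants are added to $\chi$ or $\psi$, so assume $\overline\chi=\overline\psi=0$. It then equals
\[ \mV(\phi)^{-\frac{n+1-2k}{n}}\oint_M\psi\Bigl(\widetilde{\mJ}\chi+n\bigl(\mH(\phi)-\overline{\mH(\phi)}\bigr)\chi\Bigr)\dvol_{h_\phi}, \]
where $\widetilde{\mJ}$ is the Jacobi operator of the regular metric $e^{2E(\phi)}g$. Apply~\eqref{eqn:form}.
\end{proof}

\section{The Fredholm property and regularity}
\label{sec:fredholm}

Let $g$ be a definite regular solution. If $k\geq2$, set $d=2$ and let $\varsigma=\pm1$ be the sign of $S_{k-1}$. If $k=1$, set $d=\varsigma=1$. The constants in this section are uniform over compact smooth families of such solutions.

\begin{prop}
\label{prop:fredholm}
There are $c,C>0$ such that
\begin{equation}
\label{eqn:garding}
\varsigma\oint_M\phi\,\mJ\phi\geq c\|\phi\|_{H^{d/2}}^2-C\|\phi\|_{L^2}^2.
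\end{equation}
The operator $\varsigma\mJ+\lambda\colon C^{2,\alpha}(M)\to C^{2-d,\alpha}(M)$ is Fredholm of index zero for all $\lambda$, and invertible for $\lambda>C$. The same holds on functions invariant under a group of isometries.
\end{prop}

\begin{proof}
The Dirichlet-to-Neumann map $\phi\mapsto\eta v_\phi$ is a pseudodifferential operator of order one, so it is bounded from $H^1$ to $L^2$ and from $C^{2,\alpha}$ to $C^{1,\alpha}$. If $k\geq2$, then $\varsigma\mJ$ is thus a lower order perturbation of the elliptic operator $-\varsigma\langle S_{k-1},\onabla^2\cdot\rangle$ on the closed manifold $M$. This gives~\eqref{eqn:garding} and the index. If $k=1$, use~\eqref{eqn:form}, the trace theorem, and Schauder theory for the Robin problem. Invertibility for $\lambda>C$ follows from~\eqref{eqn:garding}. The inverse commutes with isometries, and changing $\lambda$ is a compact perturbation, which gives the last claim.
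\end{proof}

Since $H_k$ is constant, $\mJ$ preserves the constant functions.

\begin{defn}
\label{defn:index}
Let $G$ be a group of isometries of $g$, and let $\varsigma\mJ$ act on $G$-invariant functions on $M$ modulo constants. We call $g$ \emph{nondegenerate} if $0$ is not an eigenvalue. The \emph{index} $\Ind(g)$ is the number of negative real eigenvalues, counted with algebraic multiplicity.
\end{defn}

The index is finite by Proposition~\ref{prop:fredholm}. In a variational class it is the Morse index of $\varsigma\oint\phi\mJ\phi$ on invariant functions of mean zero, so it extends the index of~\cite{CMW}.

\begin{lem}
\label{lem:regularity}
If $\phi$ is small in $C^{2,\alpha}(M)$ and $\Psi(\phi)$ is smooth, then $E(\phi)$ is smooth. If $\Psi(\phi)=0$, then all derivatives of $E(\phi)$ are uniformly bounded.
\end{lem}

\begin{proof}
Suppose $w=E(\phi)\in C^{m,\alpha}(X)$ with $m\geq2$, so that $\eta w\in C^{m-1,\alpha}(M)$. Let $k\geq2$ and treat $\eta w$ as a coefficient. Since $S_{k-1}$ remains definite, \eqref{eqn:Psi} is a nonlinear elliptic equation of second order for $\phi$ on $M$. Thus $\phi\in C^{m+1,\alpha}(M)$, and regularity for the Dirichlet problem gives $w\in C^{m+1,\alpha}(X)$. If $k=1$, then~\eqref{eqn:Psi} gives $\eta w\in C^{m,\alpha}(M)$, and we use regularity for the Neumann problem. Each step comes with a Schauder estimate.
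\end{proof}

\section{Proof of the bifurcation theorem}
\label{sec:bifurcation}

\begin{proof}[Proof of Theorem~\ref{thm:bifurcation}]
The sign $\varsigma$ is independent of $s$. Let $\mu=\dvol_{h_a}$, and let $\mX\subset C^{2,\alpha}(M)$ and $\mY\subset C^{2-d,\alpha}(M)$ consist of the $G$-invariant functions of $\mu$-mean zero. Then~\eqref{eqn:Psi} defines a smooth family of maps $\Psi_s$ from a neighborhood of $0\in\mX$ to $\mY$, with $\Psi_s(0)=0$.

\emph{Reduction to finite dimensions.} For $\lambda\geq0$, define $L_{s,\lambda}\colon\mX\to\mY$ by the right-hand side of~\eqref{eqn:DPsi} with $\mJ$ replaced by $\varsigma\mJ_s+\lambda$. Up to isomorphisms independent of $\lambda$, this is $\varsigma\mJ_s+\lambda$ acting modulo constants, so it is Fredholm of index zero. Applying~\eqref{eqn:garding} to $\chi-\overline\chi$ gives, uniformly in $s$,
\begin{equation}
\label{eqn:coercive}
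\langle L_{s,\lambda}\chi,\chi\rangle_{L^2(\mu)}\geq c\|\chi\|_{H^{d/2}}^2+(c\lambda-C)\|\chi\|_{L^2}^2.
\end{equation}
Let $\mK\subset\mX$ be the span of the Laplace eigenfunctions of $h_a$ in $\mX$ with eigenvalue at most $R$. Let $\mW$ be its orthogonal complement, in $\mX$ or $\mY$ as appropriate. For $R$ large, \eqref{eqn:coercive} is positive on $\mW\setminus\{0\}$ for all $s$ and all $\lambda\geq0$. The compression of $L_{s,\lambda}$ to $\mW$ is therefore injective, and hence invertible. Let $N_{s,\lambda}\in\operatorname{End}(\mK)$ be the Schur complement: $N_{s,\lambda}x=L_{s,\lambda}(x+y)$, where $y\in\mW$ is chosen so that this lies in $\mK$.

By the Implicit Function Theorem and the compactness of $[a,b]$, there is a smooth map $(s,x)\mapsto y_s(x)\in\mW$, defined for small $x\in\mK$, such that $y_s(0)=0$ and
\[ \xi_s(x):=\varsigma\Psi_s\bigl(x+y_s(x)\bigr)\in\mK. \]
We have $D\xi_s(0)=N_{s,0}$, and this is invertible for $s=a,b$. The functions $x+y_s(x)$ are smooth by Lemma~\ref{lem:regularity}.

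Suppose that $\xi_{s_\ell}(x_\ell)=0$ with $0\neq x_\ell\to0$. Pass to a subsequence with $s_\ell\to s_\ast$. Then $s_\ast\neq a,b$ by the Implicit Function Theorem. By Proposition~\ref{prop:dirichlet} and Lemma~\ref{lem:regularity}, the extensions $w_\ell$ of $x_\ell+y_{s_\ell}(x_\ell)$ have the required properties. It remains to rule out the alternative that there is a closed ball $U\subset\mK$ about $0$ in which $0$ is the only zero of every $\xi_s$.

\emph{Case (1).} For $x_1,x_2\in\mK$, put $\chi_j=x_j+Dy_s(x)x_j$. Since $D\Psi_s\chi_1\in\mK$, we have $\langle D\xi_s(x)x_1,x_2\rangle=\varsigma\langle D\Psi_s\chi_1,\chi_2\rangle$. This is symmetric by Lemma~\ref{lem:symmetric}, so $\xi_s$ is a gradient. Because $L_{s,0}$ is positive on $\mW$, the Morse index of $N_{s,0}$ is $\Ind(g_s)$. A complete gradient orbit in $U$ tends to a zero at both ends, so it is constant. Thus $U$ isolates $\{0\}$ for the flow of $-\xi_s$ for every $s$. The Conley index is then independent of $s$, and at a nondegenerate critical point it is the pointed sphere whose dimension is the Morse index~\cite{Conley}. Hence $\Ind(g_a)=\Ind(g_b)$, a contradiction.

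\emph{Case (2).} Block elimination shows that the analytic families $L_{s,\lambda}$ and $N_{s,\lambda}\oplus\mathrm{Id}$ differ by invertible analytic factors. Such factors preserve algebraic multiplicities~\cite{GohbergSigal}. Thus the order of vanishing of $\det N_{s,\lambda}$ at $\lambda>0$ is the multiplicity of the eigenvalue $-\lambda$ of $\varsigma\mJ_s$. By~\eqref{eqn:coercive}, $\det N_{s,\lambda}>0$ for large $\lambda$. Therefore $\deg(\xi_s,U,0)=(-1)^{\Ind(g_s)}$ for $s=a,b$. This contradicts the homotopy invariance of the Brouwer degree.
\end{proof}

\section{Examples}
\label{sec:example}

We begin with two lemmas used throughout. The first produces regular metrics with a prescribed Schouten tensor on thin tubes.

Let $(\Sigma^q,g_\Sigma)$ be a closed connected Einstein manifold, and let $(Y^{p+1},g_Y)$ be the simply connected space form of curvature $K$, where $n=p+q$. The Schouten tensor of $g_0=g_Y\oplus g_\Sigma$ is $a_0g_Y\oplus b\,g_\Sigma$ for constants $a_0$ and $b$. If $K=\pm1$ and $\Sigma$ has constant curvature $-K$ or is a circle, then $g_0$ is locally conformally flat and $a_0=-b=K/2$. Write normal coordinates on $Y$ as $\eps x$, where $|x|\leq2$.

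\begin{lem}
\label{lem:model}
Let $\ba$ be a symmetric matrix of size $p+1$ such that $\ba\oplus bI_q$ lies in $\partial\Gamma_k^+$ and has a negative eigenvalue. For small $\eps$ there are functions $v_\eps(x)$, smooth in $(\eps,x)$ up to $\eps=0$, such that
\[ v_0(x)=-\tfrac12\langle(\ba-a_0I)x,x\rangle \]
and $g_\eps:=e^{2\eps^2v_\eps}g_0$ is regular on $\{|x|\leq2\}\times\Sigma$ for $\eps>0$. Its Schouten endomorphism is smooth up to $\eps=0$, where it equals $\ba\oplus bI_q$. The function $v_\eps$ depends smoothly on $\ba$ and is invariant under the orthogonal maps which commute with $\ba$.
\end{lem}

\begin{proof}
In the coordinates $x$ we have $g_Y=\eps^2\widehat g_\eps$, where $\widehat g_\eps$ is smooth in $\eps$ and $\widehat g_0$ is Euclidean. By~\eqref{eqn:schouten},
\[ \mP(\eps^2v)=\bigl(a_0I-\widehat g_\eps^{-1}\widehat\nabla^2v\bigr)\oplus bI_q+\eps^2\cdot(\text{terms quadratic in $dv$}). \]
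At $\eps=0$ and $v=v_0$ this equals $\ba\oplus bI_q$. By Lemma~\ref{lem:cone}, the linearization of $\sigma_k(\mP(\eps^2v))$ there is an elliptic operator with constant coefficients and no lower order terms. Apply the Implicit Function Theorem with the boundary condition $v=v_0$ on $|x|=2$. Local uniqueness gives the symmetries, elliptic regularity gives smoothness, and Lemma~\ref{lem:cone} shows that $g_\eps$ is regular.
\end{proof}

The second lemma separates variables.

\begin{lem}
\label{lem:separation}
Let $g=g_B\oplus\psi^2g_\Sigma$ be an $O(p+1)$-invariant warped product on $B^{p+1}\times\Sigma$ which is a definite regular solution. There is a smooth, strictly concave function $D$ on $[0,\infty)$ such that $\mJ\chi=D(\lambda)\chi$ whenever $\chi\in C^\infty(\Sigma)$ and $-\Delta_\Sigma\chi=\lambda\chi$. Moreover, $D(0)=-(2k-1)H_k$ and $\varsigma D(\lambda)\to\infty$ as $\lambda\to\infty$. If $g$ is positive, then $D'>0$, so that $D$ has a unique zero $\lambda_\ast>0$.
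\end{lem}

\begin{proof}
The tensors $T_{k-1}$ and $S_{k-1}$ are block diagonal and act on $T\Sigma$ as scalars $T_\Sigma$ and $S_\Sigma$. Let $T_B$ be the other block of $T_{k-1}$. Then $v_\chi=u_\lambda\chi$, where $u_\lambda>0$ is the radial function with boundary value $1$ which solves
\begin{equation}
\label{eqn:radial}
\mathcal Lu:=\langle T_B,\nabla^2u\rangle+qT_\Sigma\langle\nabla\log\psi,\nabla u\rangle=\lambda fu,\qquad f:=T_\Sigma\psi^{-2}>0.
\end{equation}
Hence
\begin{equation}
\label{eqn:D}
D(\lambda)=T_{k-1}(\eta,\eta)\,\eta u_\lambda+S_\Sigma\psi^{-2}\lambda-(2k-1)H_k.
\end{equation}
The derivatives $\dot u$ and $\ddot u$ in $\lambda$ vanish on the boundary, and satisfy $(\mathcal L-\lambda f)\dot u=fu$ and $(\mathcal L-\lambda f)\ddot u=2f\dot u$. The maximum principle and Hopf's lemma give $\dot u<0$ in the interior, $\eta\dot u>0$, and $\eta\ddot u<0$. This proves concavity and, if $\varsigma=1$, monotonicity. By~\eqref{eqn:garding}, $\varsigma D\to\infty$ along the eigenvalues of $\Sigma$. Concavity gives the full limit.
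\end{proof}

\subsection{Products of a sphere and an Einstein manifold}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
If $\Sigma$ is hyperbolic or a circle, take $K=1$, so that $b=-1/2$. If $\Sigma$ is a unit sphere with $q\geq k$, and is not a circle, take $K=-1$, so that $b=1/2$. Otherwise take $K$ so large that $b<0$.

If $b<0$, then $aI\oplus bI_q$ lies in $\Gamma_k^+$ for large $a$, because $p+1\geq k$, and lies outside $\oG$ for $a=0$. If $b>0$, it lies in $\Gamma_k^+$ for $a=0$, because $q\geq k$, and outside $\oG$ for $a\ll0$. In both cases some $\ba=aI$ satisfies the hypotheses of Lemma~\ref{lem:model}.

Restrict the resulting $O(p+1)$-invariant metric $g_\eps$ to $\{|x|\leq1\}\times\Sigma$. Its boundary metric has the stated form, and $H_k$ is constant. The principal curvatures are $\eps^{-1}+O(\eps)$ along $S^p$ and $O(\eps)$ along $\Sigma$, while $P'$ is bounded. By~\eqref{eqn:Hk},
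\[ \eps^{2k-1}H_k\to\gamma_{k-1}\binom{p}{2k-1}>0 \]
and, if $k\geq2$,
\[ \eps^{2k-3}S_{k-1}\to\gamma_{k-2}\left[\binom{p-1}{2k-3}I_p\oplus\binom{p}{2k-3}I_q\right]>0. \]
Thus $g_\eps$ is positive for small $\eps$.

Fix $\lambda$. In the coordinates $x$, Equation~\eqref{eqn:radial} is uniformly elliptic with right-hand side $O(\eps^2)u$. Hence $u_\lambda=1+O(\eps^2)$ in $C^1$, and $\eta u_\lambda=O(\eps)$. By~\eqref{eqn:D}, $D(\lambda)<0$ for small $\eps$. Therefore the zero $\lambda_\ast(\eps)$, which is continuous in $\eps$, tends to infinity as $\eps\to0$.

If the classes are variational, take $G=O(p+1)$. Otherwise enlarge $G$ by the stabilizer of a point of the sphere $\Sigma$, or by the translations of the torus and a reflection of the circle. In these two cases the eigenvalues of $\Sigma$ on invariant functions are simple. In all cases $\Ind(g_\eps)$ is the number of nonzero invariant eigenvalues of $\Sigma$ less than $\lambda_\ast(\eps)$, and $g_\eps$ is nondegenerate unless $\lambda_\ast(\eps)$ is such an eigenvalue.

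For each large invariant eigenvalue, choose two values of $\eps$ for which $\lambda_\ast$ lies in the two adjacent spectral gaps. Theorem~\ref{thm:bifurcation} gives a bifurcation instant between them, and these instants tend to $0$. Finally, let $\mathring A$ be the trace-free part of $A$. The function $|\mathring A|$ is a positive constant for $g_\eps$, and a conformal factor $e^{2w}$ multiplies it by $e^{-w}$. It is therefore nonconstant for the bifurcating solutions.
\end{proof}

\subsection{Products with a circle}

The next result converts one bifurcation into many solutions.

\begin{prop}
\label{prop:circle}
Let $g=g_B\oplus\psi^2dt^2$ be an $O(n)$-invariant definite regular solution on $B^n\times\bR$, where $g_B$ and $\psi$ are independent of $t$. Suppose that $D$ has exactly one positive zero $\lambda_\ast$, and that $D'(\lambda_\ast)\neq0$. Suppose also that either $\mathring A\neq0$ or $g$ is conformal to the product of a hemisphere and a line. Set $L=2\pi/\sqrt{\lambda_\ast}$.

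Then there is a $c>0$ such that, for all $j\geq1$, the class $[g]$ on $B^n\times\bR/jL\mathbb Z$ contains at least $cj$ pairwise nonhomothetic regular solutions. They have the same sign of $S_{k-1}$ as $g$, and they are positive if $g$ is.
\end{prop}

\begin{proof}
Substituting $t=\vartheta/\omega$ gives a family of metrics on $B^n\times\bR/2\pi\mathbb Z$, depending on $\omega>0$. Consider the maps $\Psi_\omega\colon\mX\to\mY$ of Section~\ref{sec:bifurcation}, where $G$ is generated by $O(n)$ and $\vartheta\mapsto-\vartheta$. By~\eqref{eqn:DPsi},
\[ D\Psi_\omega(0)\cos m\vartheta=C(\omega)D(m^2\omega^2)\cos m\vartheta,\qquad C(\omega)>0. \]
At $\omega_\ast=\sqrt{\lambda_\ast}$, the kernel is spanned by $\cos\vartheta$. Since the Fredholm index is zero, the range is the orthogonal complement of $\cos\vartheta$. Since $D'(\lambda_\ast)\neq0$, the $\omega$-derivative of $D\Psi_\omega(0)\cos\vartheta$ at $\omega_\ast$ is not in this range. These are the hypotheses of the Crandall--Rabinowitz theorem~\cite{CR}. It yields a smooth curve of zeros $(\omega(\tau),\phi_\tau)$ with $\omega(0)=\omega_\ast$ and $\phi_\tau=\tau\cos\vartheta+O(\tau^2)$.

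Choose $\tau_0>0$ so small that, for $0\leq\tau<\tau_0$, the resulting solutions retain the strict signs of $g$ and the variance of $\phi_\tau$ is strictly increasing. This is possible because the variance is smooth in $\tau$ and equals $\tau^2/2+O(\tau^3)$. The solution with parameter $\tau$ descends from $B^n\times\bR$ to $B^n\times\bR/jL\mathbb Z$ whenever $\omega(\tau)\in\frac{\omega_\ast}{j}\mathbb Z$. If $\omega$ is constant on $(0,\tau_0)$, this happens for all $\tau$. Otherwise the image of $\omega$ is an interval of some length $\delta>0$, and it happens for at least $\delta j/\omega_\ast-1$ values $\tau\in(0,\tau_0)$. It also happens for $\tau=0$.

It remains to distinguish these solutions. Every conformal automorphism $\Phi$ of the quotient preserves $\dvol_h$. If $\mathring A\neq0$, this is because $|\mathring A|$ is constant and $|\mathring A|^n\dvol_h$ is conformally invariant. In the other case, $\Phi$ lifts to a conformal automorphism of $\overline{\bR^{n+1}_+}\setminus\{0\}$. By Liouville's theorem the lift is a M\"obius map preserving $\{0,\infty\}$, and hence is an isometry of the product metric $|x|^{-2}dx^2$.

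A homothety between the solutions with parameters $\tau$ and $\tau'$ is such an automorphism, and so $\phi_{\tau'}\circ\Phi=\phi_\tau+\text{const}$. The variances then agree, which forces $\tau=\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(1)]
By Lemma~\ref{lem:separation} and Proposition~\ref{prop:circle}, it suffices to find a positive regular solution $g=e^{2w(r)}(d\theta^2\oplus dt^2)$ on $S^n_+\times\bR$, where $r\in[0,\pi/2]$ is the distance from the pole. If $k=1$, solve the Dirichlet problem for the conformal Laplacian with boundary value $1$. The product has positive scalar curvature and totally geodesic boundary, so Hopf's lemma gives $H_1>0$.

Let $k\geq2$, and recall that $n\geq2k$. Put $w'=\tan(\beta/2)$ and $m=\sin(r-\beta)/\sin r$. By~\eqref{eqn:schouten}, the eigenvalues of $\mP(w)$ are $\frac12\sec^2(\beta/2)$ times
\[ (1-\beta',\,m,\dotsc,m,\,-1), \]
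with $m$ repeated $n-1$ times. For $\Lambda=(m,\dotsc,m,-1)\in\bR^n$ we have
\[ \sigma_j(\Lambda)=\binom{n-1}{j-1}m^{j-1}\Bigl(\frac{n-j}{j}m-1\Bigr). \]
Thus $\Lambda\in\Gamma_{k-1}^+$ when $m>m_0:=\frac{k-1}{n-k+1}$. In this range, $\sigma_k^g=0$ is the equation
\begin{equation}
\label{eqn:ode}
\beta'=1-F(m),\qquad F(m):=-\frac{\sigma_k(\Lambda)}{\sigma_{k-1}(\Lambda)}.
\end{equation}
Note that $F(m)\to+\infty$ as $m\downarrow m_0$, and that $F(1)\leq0$ because $n\geq2k$.

Apply Lemma~\ref{lem:model} with $K=1$, $\Sigma=S^1$ and $\ba=\frac12m_\ast I$, where $m_\ast=\frac{k}{n-k+1}\in(m_0,1)$. This gives a smooth solution near the pole with $0<\beta<r$ and $m>m_0$ for small $r>0$. Continue it by~\eqref{eqn:ode} for as long as $r\leq\pi/2$, $\beta>0$ and $m>m_0$. On this interval $\beta<r$ and $m<1$.

The function $\beta$ cannot decrease to $0$, since at such a point $m=1$ and $\beta'\geq1$. Moreover,
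\[ m'\sin r=F(m)\cos(r-\beta)-m\cos r,\qquad \cos(r-\beta)\geq\sqrt{1-m^2}, \]
so $m'>0$ whenever $m$ is close to $m_0$. Thus $m$ stays away from $m_0$, and the solution extends to $r=\pi/2$ with $\beta>0$.

Since $\mP(w)$ always has a negative eigenvalue, Lemma~\ref{lem:cone} shows that the closed set of $r$ with $\mP(w)\in\oG$ is also open. Hence $g$ is regular. On the boundary, $A=zI$ with $z>0$, and $P'\in\Gamma_{k-1}^+$. Therefore $e_{j,l}=\binom{n-j}{l}z^l\sigma_j(P')$, and every term of $H_k$ is positive. Every term of $S_{k-1}$ is likewise a positive multiple of some $T_j(P')$ with $j\leq k-2$, and so is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(2) and (3)]
Now $n=2k-1\geq3$. The product metric on $S^n\times\bR$ has $P=\frac12(I_n\oplus-1)$, so $\sigma_j=2^{-j}\bigl[\binom nj-\binom n{j-1}\bigr]$. It is therefore regular, and
\begin{equation}
\label{eqn:Tcyl}
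T_{k-1}=T_0\,(I_n\oplus n),\qquad T_0:=\frac{2^{1-k}}{k}\binom{2k-2}{k-1}.
\end{equation}
Restrict it to $S^n_\rho\times\bR$, where $S^n_\rho$ is the cap of radius $\rho$, and set $\kappa=\cot\rho$. Then $A=\kappa I_{n-1}\oplus0$ and $P'=\frac12(I_{n-1}\oplus-1)$. For $j=k-1-i$ and $l=2i+1$ we have $n-1-l=2j-1$. Thus $e_{j,l}=0$ if $j=0$, and otherwise $e_{j,l}$ is a multiple of $\binom{2j-1}{j}-\binom{2j-1}{j-1}=0$. Hence $H_k=0$.

Write $S_{k-1}=S_\theta I_{n-1}\oplus S_t$. As $\kappa\to0$,
\begin{align*}
S_\theta&=2^{2-k}\gamma_0(n-2)\left[\binom{2k-4}{k-2}-\binom{2k-4}{k-3}\right]\kappa+O(\kappa^3),\\
S_t&=2^{2-k}\gamma_0(n-1)\binom{2k-3}{k-2}\kappa+O(\kappa^3).
\end{align*}
So $S_{k-1}<0$ for small $\kappa<0$, and $0<S_\theta<S_t$ for small $\kappa>0$. In both cases $\mathring A\neq0$.

For~(2), take $\rho$ slightly larger than $\pi/2$. By~\eqref{eqn:Tcyl}, Equation~\eqref{eqn:radial} reads $\Delta u=n\lambda u$. At $\lambda=0$ this gives $\Delta\dot u=n$, so
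\[ D'(0)=nT_0\frac{\Vol(S^n_\rho)}{\Vol(\partial S^n_\rho)}+S_t. \]
This is positive for $\rho$ near $\pi/2$. Since $D(0)=0$, $D$ is strictly concave, and $D\to-\infty$, the function $D$ has exactly one positive zero, and it is simple. Proposition~\ref{prop:circle} applies. The solutions have $H_k=0$ because $\int\sigma_k+\oint H_k$ is conformally invariant.

For~(3), take $\rho$ slightly smaller than $\pi/2$. Choose a smooth function $\zeta(r)$ which vanishes near $0$ and satisfies $\zeta(\rho)=\zeta'(\rho)=0$ and $\zeta''(\rho)=\sin\rho$. Set
\[ g_\delta=dr^2\oplus(\sin r+\delta\zeta)^2d\theta_{n-1}^2\oplus dt^2. \]
By~\eqref{eqn:Tcyl}, the derivative of $\sigma_k^{g_\delta}$ at $\delta=0$ is $T_0$ times that of $\tr P+(n-1)P_{tt}=\Ric_{tt}$, which vanishes identically. Thus $\sigma_k^{g_\delta}=O(\delta^2)$. As in Proposition~\ref{prop:dirichlet}, there is a function $w_\delta(r)$, of size $O(\delta^2)$ in $C^{2,\alpha}$, such that $e^{2w_\delta}g_\delta$ is regular. By symmetry its $H_k$-curvature is constant.

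At $r=\rho$, passing from $g_0$ to $g_\delta$ leaves $h$ and $A$ unchanged. The only sectional curvature of a coordinate plane which changes is the radial curvature of the cap, which becomes $1-\delta$. Hence the eigenvalues of $P'$ change by $-\frac{\delta}{n(n-1)}$ along $S^{n-1}$ and by $\frac\delta n$ along $\bR$. Therefore
\[ H_k^{e^{2w_\delta}g_\delta}=\frac\delta n(S_t-S_\theta)+O(\delta^2). \]
For small $\delta>0$ we obtain a positive regular solution with $\mathring A\neq0$. Apply Lemma~\ref{lem:separation} and Proposition~\ref{prop:circle}.
\end{proof}

\subsection{Anisotropic tubes in the critical dimension}

Theorem~\ref{thm:many}(1) proves Theorem~\ref{thm:main} when $n+1>2k$, and Theorem~\ref{thm:many}(3) proves it when $k=2$ and $n+1=4$. The next result covers the remaining cases.

\begin{thm}
\label{thm:critical}
Let $n+1=2k\geq6$. There is a locally conformally flat class on $B^{n-1}\times S^2$ which contains two nonhomothetic positive regular solutions of~\eqref{eqn:problem}.
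\end{thm}

\begin{proof}
Set $p=2k-3\geq3$, so that $n=p+2$ is odd. Take $K=-1$ and $\Sigma=S^2$. Then $g_0$ is locally conformally flat, $a_0=-\frac12$, and $b=\frac12$.

\emph{Step 1: The interior metrics.} For $s\in[-1,1]$, consider the trace-free matrix of size $p+1$
\[ B_s=\diag\Bigl(-2,\ s,\ \frac{2-s}{p-1},\dotsc,\frac{2-s}{p-1}\Bigr). \]
Let $\delta>0$, to be fixed in Step~4. Put $\ba=\delta B_s+\alpha_sI$, where $\alpha_s$ is the least number for which $\ba\oplus\frac12I_2\in\oG$. The matrix $\ba$ has a negative eigenvalue. Indeed, its least eigenvalue is simple, so otherwise $\ba\oplus\frac12I_2$ would be nonnegative of rank at least $p+2\geq k$, and would lie in $\Gamma_k^+$. By Lemma~\ref{lem:cone} and the Implicit Function Theorem, $\alpha_s$ is smooth in $s$. Lemma~\ref{lem:model} now gives regular metrics which are invariant under $x\mapsto-x$ and under the isometry group $O(3)$ of $S^2$. All limits as $\eps\to0$ below are uniform in $s$.

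\emph{Step 2: The domains.} For a small even function $\varrho\in C^{2,\alpha}(S^p)$, consider the domain
\[ \{r\nu : \nu\in S^p,\ 0\leq r\leq1+\varrho(\nu)\}\times S^2 \]
in the coordinates $x$. On its boundary, $A=A_1\oplus a_2I_2$ and $P'=P_1\oplus b_2I_2$, so that
\begin{equation}
\label{eqn:factor}
\det(I+xP'+yA)=\det(I_p+xP_1+yA_1)\,(1+xb_2+ya_2)^2.
\end{equation}
The quantities $\eps A_1$, $\eps^{-1}a_2$, $P_1$ and $b_2$ are smooth functions of $\eps$, $s$ and the two-jet of $\varrho$, up to $\eps=0$. At $\eps=0$, $\eps A_1$ is the Euclidean shape operator of the radial graph and $b_2=\frac12$. If also $\varrho=0$, then
\begin{equation}
\label{eqn:limits}
\eps A_1=I,\qquad P_1=\ba^\top,\qquad \eps^{-1}a_2=\partial_\nu v_0=-\ba(\nu,\nu)-\tfrac12,
\end{equation}
where $\top$ denotes restriction to $T_\nu S^p$.

By~\eqref{eqn:Hk},
\[ H_k=\gamma_{k-1}e_{0,p+2}+\gamma_{k-2}e_{1,p}+\gamma_{k-3}e_{2,p-2}+\dotsb,\qquad \gamma_{k-3}=\frac{2\gamma_{k-2}}{p-1}, \]
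where the omitted terms have degree at most $p-4$ in $A$. By~\eqref{eqn:factor}, $\eps^pH_k$ is smooth up to $\eps=0$, where it equals $\gamma_{k-2}\det(\eps A_1)$. The linearization of this Gauss--Kronecker curvature at $\varrho=0$ is $-\Delta_{S^p}-p$, which is invertible on even functions. The Implicit Function Theorem and elliptic regularity give smooth functions $\varrho_{\eps,s}=O(\eps)$ for which
\[ H_k=\gamma_{k-2}\eps^{-p}. \]
After a radial reparametrization, we obtain smooth families $g_{\eps,s}$ of regular solutions on $B^{p+1}\times S^2$.

\emph{Step 3: The tensor $S_{k-1}$.} On $TS^2$ the leading term comes from $e_{1,p}$, and $S_{k-1}=\gamma_{k-2}\eps^{-p}(1+o(1))I_2$. On $TS^p$, Equations~\eqref{eqn:factor} and~\eqref{eqn:limits} give
\begin{align*}
\frac{\partial e_{1,p}}{\partial P_1}&=2a_2T_{p-1}(A_1)+a_2^2T_{p-2}(A_1)=\eps^{2-p}\bigl(-(2\ba(\nu,\nu)+1)I+o(1)\bigr),\\
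\frac{\partial e_{2,p-2}}{\partial P_1}&=\eps^{2-p}\bigl((p-1)I+(\tr\ba^\top)I-\ba^\top+o(1)\bigr).
\end{align*}
The other terms contribute $O(\eps^{4-p})$. In the sum the terms in $\alpha_s$ cancel. Using $\tr B_s^\top=-B_s(\nu,\nu)$, we find that on $TS^p$
\[ S_{k-1}=\gamma_{k-2}\eps^{2-p}\bigl(Z_s+o(1)\bigr),\qquad Z_s:=I-\frac{2\delta}{p-1}\bigl(pB_s(\nu,\nu)I+B_s^\top\bigr). \]
Thus $g_{\eps,s}$ is positive if $\delta$, and then $\eps$, is small.

\emph{Step 4: The index.} The boundary metric is $(1+o(1))(\eps^2d\theta_p^2\oplus d\theta_2^2)$. Since $v_\phi$ minimizes $\int T_{k-1}(\nabla v,\nabla v)$ among extensions of $\phi$, comparison with a cut-off radial extension gives
\[ 0\leq\int_XT_{k-1}(\nabla v_\phi,\nabla v_\phi)\leq C\eps^{p-1}\|\phi\|_{H^1}^2. \]
Here the norm is that of the product $S^p\times S^2$ of unit spheres. By~\eqref{eqn:form},
\begin{equation}
\label{eqn:formlimit}
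\gamma_{k-2}^{-1}\oint_M\phi\,\mJ\phi=Q_s(\phi)+o(1)\|\phi\|_{H^1}^2,
\end{equation}
where
\[ Q_s(\phi):=\int_{S^p\times S^2}\Bigl(Z_s(\nabla_{S^p}\phi,\nabla_{S^p}\phi)+|\nabla_{S^2}\phi|^2-(p+2)\phi^2\Bigr). \]

The eigenvalues of $Q_s$ are $\mu+l(l+1)-(p+2)$, with multiplicity $2l+1$, where $l\geq0$ and $\mu$ runs over the eigenvalues of $-\operatorname{div}(Z_s\nabla)$ on $S^p$. At $\delta=0$ we have $\mu=j(j+p-1)$. Since $p$ is odd, the eigenvalue of $Q_s$ then vanishes only for $j=l=1$.

To see how it splits, let $\phi=\langle e,\nu\rangle$ with $|e|=1$, and let $B$ be symmetric and trace-free. The means over $S^p$ of $\phi^2$, $B(\nu,\nu)|\nabla\phi|^2$ and $B(\nabla\phi,\nabla\phi)$ are, respectively,
\[ \frac1{p+1},\qquad -\frac{2B(e,e)}{(p+1)(p+3)},\qquad \frac{\bigl((p+1)^2-2\bigr)B(e,e)}{(p+1)(p+3)}. \]
Hence the mean of $Z_s(\nabla\phi,\nabla\phi)$ is $\frac{p}{p+1}-\frac{2\delta}{p+3}B_s(e,e)$. By first order perturbation theory, the $p+1$ eigenvalues $\mu$ near $p$ are
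\[ \mu=p-\frac{2(p+1)}{p+3}\,\delta\beta+O(\delta^2), \]
where $\beta$ runs over the eigenvalues of $B_s$.

The matrices $B_{\pm1}$ are invertible, and $B_1$ has one more positive eigenvalue than $B_{-1}$. Fix $\delta>0$ small. Then $Q_{\pm1}$ are nondegenerate and their Morse indices differ by $3$. Also, every $Q_s$ is nondegenerate on the $O(3)$-invariant functions, which correspond to $l=0$. By~\eqref{eqn:formlimit} and the min-max principle, the same statements hold for the Jacobi operators of $g_{\eps,s}$ when $\eps$ is small. Fix such an $\eps$. The constants contribute one negative eigenvalue for every $s$, so $\Ind(g_{\eps,1})-\Ind(g_{\eps,-1})=3$. Theorem~\ref{thm:bifurcation}, with $G$ trivial, gives regular solutions $e^{2w_\ell}g_{\eps,s_\ell}$, and these are positive for large $\ell$.

\emph{Step 5: The solutions are not homothetic.} For large $\ell$, the function $w_\ell|_M$ is not $O(3)$-invariant. Indeed, by nondegeneracy on invariant functions and the Implicit Function Theorem, $0$ is the only small invariant zero of $\Psi_s$ with mean zero.

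For every metric conformal to $g_{\eps,s}$, the eigenspace of the least principal curvature is $TS^2$. The positive function $|\mathring A|$ is constant along this distribution for $g_{\eps,s_\ell}$, but not for $e^{2w_\ell}g_{\eps,s_\ell}$. This property is invariant under homotheties, so the two solutions are not homothetic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPW} J.~H. Andrade, J.~S. Case, P.~Piccione, and J.~Wei. A general nonuniqueness result for Yamabe-type problems for conformally variational Riemannian invariants. arXiv:2310.15798.

\bibitem{BP} R.~G. Bettiol and P.~Piccione. Infinitely many solutions to the Yamabe problem on noncompact manifolds. \emph{Ann. Inst. Fourier}, 68:589--609, 2018.

\bibitem{Bogo} F.~G. Bogo. Global classification of the flat singular Escobar--Yamabe equation. arXiv:2611.11400.

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck. The Dirichlet problem for nonlinear second-order elliptic equations. III. \emph{Acta Math.}, 155:261--301, 1985.

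\bibitem{CMW} J.~S. Case, A.~C. Moreira, and Y.~Wang. Nonuniqueness for a fully nonlinear boundary Yamabe-type problem via bifurcation theory. \emph{Calc. Var. Partial Differential Equations}, 58:Art.~106, 2019. arXiv:1809.00104.

\bibitem{CW} J.~S. Case and Y.~Wang. Boundary operators associated to the $\sigma_k$-curvature. \emph{Adv. Math.}, 337:83--106, 2018.

\bibitem{Chen} S.-y.~S. Chen. Conformal deformation on manifolds with boundary. \emph{Geom. Funct. Anal.}, 19:1029--1064, 2009.

\bibitem{ChenWei} X.~Chen and W.~Wei. Obata theorem of $\sigma_k$-flat and constant associated $k$th boundary curvature equation. arXiv:2609.34835.

\bibitem{Conley} C.~Conley. \emph{Isolated invariant sets and the Morse index}. CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz. Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.}, 8:321--340, 1971.

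\bibitem{DDGW} A.~de~la Torre, M.~del Pino, M.~d.~M. Gonz\'alez, and J.~Wei. Delaunay-type singular solutions for the fractional Yamabe problem. \emph{Math. Ann.}, 369:597--626, 2017.

\bibitem{LPZ} L.~L. de~Lima, P.~Piccione, and M.~Zedda. On bifurcation of solutions of the Yamabe problem in product manifolds. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29:261--277, 2012.

\bibitem{Escobar} J.~F. Escobar. Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary. \emph{Ann. of Math.}, 136:1--50, 1992.

\bibitem{GohbergSigal} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.}, 13:603--625, 1971.

\bibitem{GS1} M.~Gursky and J.~Streets. A formal Riemannian structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe problem. \emph{Geom. Topol.}, 22:3501--3573, 2018.

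\bibitem{GS2} M.~Gursky and J.~Streets. Variational structure of the $v_{\frac n2}$-Yamabe problem. \emph{Differential Geom. Appl.}, 56:187--201, 2018.

\bibitem{Kras} M.~A. Krasnosel'skii. \emph{Topological methods in the theory of nonlinear integral equations}. Pergamon, 1964.

\bibitem{OPS} B.~Osgood, R.~Phillips, and P.~Sarnak. Extremals of determinants of Laplacians. \emph{J. Funct. Anal.}, 80:148--211, 1988.

\bibitem{Schoen} R.~Schoen. Variational theory for the total scalar curvature functional for Riemannian metrics and related topics. In \emph{Topics in calculus of variations}, Lecture Notes in Math. 1365, pages 120--154. Springer, 1989.

\bibitem{Shan} Z.~Shan. Nonuniqueness for a fully nonlinear, degenerate elliptic boundary value problem in conformal geometry. arXiv:2004.01514.

\bibitem{SW} J.~Smoller and A.~G. Wasserman. Bifurcation and symmetry-breaking. \emph{Invent. Math.}, 100:63--95, 1990.

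\bibitem{Viaclovsky} J.~A. Viaclovsky. Conformal geometry, contact geometry, and the calculus of variations. \emph{Duke Math. J.}, 101:283--316, 2000.

\bibitem{Wu} W.~Wu. Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature by a reference curvature technique. arXiv:2609.10523.

\end{thebibliography}

\end{document}
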